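# Non-Uniqueness for Hyperbolic Conservation Laws with a Kinetic Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For conservation laws with non-convex flux, a kinetic relation imposed on undercompressive shocks determines a unique, continuous Riemann solver. We show that it does not in general determine the solution of the Cauchy problem. For the cubic conservation law, with a monotone Lipschitz kinetic function whose second iterate is a linear contraction, we construct a continuum of admissible solutions having the same data and arbitrarily small total variation. The same is proved for a strictly hyperbolic system of two equations and every linear kinetic function with slope between $-1$ and $-1/2$. For this system Glimm's bound on the total variation also fails. All solutions are exact and contain finitely many shocks at each positive time.

## 1. Introduction

This paper concerns uniqueness and $L^1$ continuous dependence for the conservation law
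$$
\partial_t u+\partial_x f(u)=0,\qquad x\in\mathbb R,\ t>0, \tag{1.1}
$$
when undercompressive shocks are allowed. For a convex flux, Goatin and LeFloch [11], building on Liu and Yang [20] and Dafermos [10], established sharp estimates of the type
$$
\|u^{II}(t)-u^I(t)\|_{w(t)}+\int_s^t M\,d\tau\le \|u^{II}(s)-u^I(s)\|_{w(s)}. \tag{1.2}
$$
Here $M\ge0$, and the weighted norms are equivalent to the $L^1$ norm, with constants depending on the total variation. Their argument uses an observation of Hu and LeFloch [14]: the averaged speed
$$
a=\frac{f(u^{II})-f(u^I)}{u^{II}-u^I} \tag{1.3}
$$
contains no rarefaction-shock. For classical solutions of small variation of strictly hyperbolic systems, uniqueness and Lipschitz dependence are now known, with or without genuine nonlinearity [5, 7, 8, 14].

When $f$ has an inflection point, diffusion and dispersion may generate *nonclassical* shocks [15, 12]. As for phase boundaries [1], these are selected by a kinetic relation
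$$
u_+=\varphi(u_-). \tag{1.4}
$$
The corresponding theory is presented in LeFloch's book [18]. The Riemann problem is solved in [12, 13], and the existence of solutions of bounded variation for scalar equations is proved in [2, 4, 17].

Uniqueness is less well understood. Colombo and Corli [9] obtained continuous dependence for perturbations of large phase boundaries. The general uniqueness theorem of Baiti, LeFloch and Piccoli [3] *assumes* that an $L^1$ continuous semigroup of admissible solutions exists. To our knowledge, it has remained open whether a kinetic relation always produces such a semigroup, or even a unique solution.

We answer both questions in the negative.

1. For $f(u)=u^3$ there is an odd, decreasing, Lipschitz kinetic function, with $\varphi\circ\varphi(u)=\beta^2u$ and $\beta<1$, for which certain data of arbitrarily small total variation admit a continuum of admissible solutions (Theorem 4.1).
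2. For systems, non-uniqueness already occurs with linear kinetic functions. We prove it, for every $\varphi(u)=-\beta u$ with $1/2<\beta<1$, for a strictly hyperbolic system of two equations with a strictly convex entropy (Theorem 5.1). This system admits no a priori bound on the total variation for small data either (Theorem 5.3).
3. For $f(u)=u^3$ and each of these linear kinetic functions, no estimate of the form (1.2) is valid (Theorem 2.4).

No nucleation criterion, such as the one in [19], is involved, and the Riemann solvers depend continuously on their data in $L^1_{loc}$.

Both non-uniqueness proofs follow the same plan. We construct a finite pattern of waves which reproduces itself at a larger scale, while amplifying a perturbation by more than the change of scale. Infinitely many copies are then made to accumulate at $t=0$. The amplification comes from two facts. A weak shock is displaced a long way by a small amount of mass, and a kinetic relation can convert a weak shock into a much stronger one. The use of displacements of fronts follows Bressan and Colombo [6]. The passage from an unstable self-similar solution to non-uniqueness is familiar from the work of Jia and Šverák [16] on the Navier–Stokes equations.

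The results have two limitations. The kinetic function in Theorem 4.1 has a large Lipschitz constant and is not differentiable at the origin, and we do not decide uniqueness for the scalar equation with a linear $\varphi$. Also, all the examples use nonclassical shocks of arbitrarily small strength. They therefore say nothing about kinetic relations with a threshold, such as the one in [15].

Section 2 contains the definitions, two lemmas and the failure of (1.2). The amplifying pattern is built in Section 3 and iterated in Section 4. Section 5 is devoted to the system.

## 2. Nonclassical Shocks and Failure of the $L^1$ Estimate

Consider the equation
$$
\partial_t u+\partial_x u^3=0. \tag{2.1}
$$
A jump $(u_-,u_+)$ travels with the speed $\sigma(u_-,u_+)$, where
$$
\sigma(u,v)=u^2+uv+v^2,\qquad \sigma(u,v)-\sigma(u,w)=(v-w)(u+v+w). \tag{2.2}
$$

**Definition 2.1.** *A kinetic function is a Lipschitz continuous, strictly decreasing function $\varphi$ such that $-\varphi(u)/u$ remains in a compact subset of $(1/2,1)$. Its companion is $\varphi^\sharp(u)=-u-\varphi(u)$. A jump $(u_-,u_+)$ is admissible if it is*

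- *a nonclassical shock, that is, $u_+=\varphi(u_-)$, or*
- *a classical shock, that is, $u_+$ lies between $\varphi^\sharp(u_-)$ and $u_-$.*

*A weak solution is regular if, for each $t_0>0$, it is locally Lipschitz continuous in $t\ge t_0$ outside finitely many points and Lipschitz curves, and its jumps are admissible almost everywhere along these curves.*

This is the admissibility criterion of [12, 18]. For $u_l>0$, the Riemann problem $(u_l,u_r)$ is solved by

- a rarefaction fan, if $u_r>u_l$;
- a classical shock, if $\varphi^\sharp(u_l)\le u_r<u_l$;
- a nonclassical shock followed by a faster classical shock, if $\varphi(u_l)<u_r<\varphi^\sharp(u_l)$;
- a nonclassical shock followed by a fan, if $u_r\le\varphi(u_l)$.

The case $u_l<0$ is symmetric.

Every admissible jump has $|u_+|<|u_-|$. Hence it dissipates the entropy $u^2$, and
$$
\sigma(u_-,u_+)<3u_-^2. \tag{2.3}
$$
We call a shock or a fan *ordinary* if its states have the same sign. The right edge of an ordinary wave with right-hand state $u$ has speed at least $3u^2$. By (2.3), *an ordinary wave, prolonged backward in time, never meets the next wave on its right.*

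The averaged speed (1.3) is now $a=\sigma(u^I,u^{II})$. Suppose that $u^I$ has a nonclassical shock of speed $\lambda$ at a point where $u^{II}$ lies strictly between $\varphi(u_-)$ and $\varphi^\sharp(u_-)$. Then (2.2) gives $a_-<\lambda<a_+$. Thus rarefaction-shocks do occur, and the $L^1$ distance can grow.

To measure this growth we use the potential $\Phi$ of a solution, defined by $\partial_x\Phi=u$ and $\partial_t\Phi=-u^3$. A *zone* is a connected region in which the solution is constant. We will compare nearby solutions having the same states, in zones of slightly different shapes. In corresponding zones, the affine expressions of the two potentials differ by a constant, which we call the *offset* of the zone. It is normalized to vanish on the far left. A front between zones with states $u_\pm$ and offsets $z_\pm$ is displaced by
$$
\frac{z_+-z_-}{u_--u_+}. \tag{2.4}
$$

**Lemma 2.2.** *Suppose that two fronts separating the constant states $a,b,c$ collide, and that a zone with state $d$ issues from the collision. Then the offsets satisfy*
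$$
z_d=\frac{P_{bc}(d)}{P_{bc}(a)}\,z_a+\frac{P_{ac}(d)}{P_{ac}(b)}\,z_b+\frac{P_{ab}(d)}{P_{ab}(c)}\,z_c, \tag{2.5}
$$
*where $P_{ab}(u)=(u-a)(u-b)(u+a+b)$.*

**Proof.** If the collision takes place at $(x_0,t_0)$, then in each zone touching this point
$$
\Phi=\Phi(x_0,t_0)+u\,(x-x_0)-u^3(t-t_0).
$$
So the four offsets are the values at $a,b,c,d$ of a single linear combination of $1$, $u$ and $u^3$. Each $P_{ab}$ is such a combination, and (2.5) is the corresponding interpolation formula. Its denominators do not vanish, since the incoming speeds differ by $(a-c)(a+b+c)\neq0$. ∎

The next statement is classical (see [10]). We include the proof because we need the linear dependence on $d$.

**Lemma 2.3.** *Let $F''<0$ on a compact interval $I$, and let $u_l<u_r$ belong to $I$. Consider the Kruzhkov solution of $\partial_t u+\partial_xF(u)=0$ whose data take values in $I$, and equal $u_l$ for $x<0$ and $u_r$ for $x>d$. For $t\ge Cd$ it consists of the single shock $(u_l,u_r)$, where $C=C(F,I,u_l,u_r)$.*

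**Proof.** By scaling, take $d=1$. The function $v=-u$ solves an equation with a flux $G$ which we may assume uniformly convex on $\mathbb R$. Let $L$ be the Legendre transform of $G$. The potential of $v$ is
$$
V(x,t)=\min_y\Big(V_0(y)+tL\big(\tfrac{x-y}{t}\big)\Big),\qquad V_0(y)=\min(v_ly,v_ry)+O(1).
$$
Hence $V(x,t)=\min_{i=l,r}\big(v_ix-G(v_i)t\big)+O(1)$. If a minimizer $y$ lies in $[0,1]$, then $\xi=(x-y)/t$ satisfies
$$
t\,\max_{i=l,r}\big(L(\xi)-v_i\xi+G(v_i)\big)\le O(1).
$$
The maximum is bounded below by a positive constant, because the two tangent lines touch $L$ at different points. So for large $t$ all minimizers lie outside $[0,1]$, and $v$ takes only the values $v_l$ and $v_r$. Since $v$ has no upward jump, it is a single shock. ∎

In our applications of Lemma 2.3 the data are non-increasing and Lipschitz continuous between finitely many jumps. No new shock can then form, and the solution is regular.

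**Theorem 2.4.** *Let $\varphi(u)=-\beta u$ with $1/2<\beta<1$. For all $\varepsilon,C>0$ there exist piecewise constant regular solutions $u^I,u^{II}$ of (2.1) on some interval $[0,T]$, with amplitude and total variation less than $\varepsilon$, such that*
$$
\|u^{II}(T)-u^I(T)\|_{L^1}>C\,\|u^{II}(0)-u^I(0)\|_{L^1}.
$$

**Proof.** Set $\alpha=1-\beta$, fix $q\in(1,\beta/\alpha)$, and let $u_i=\varepsilon q^{i-K}/4$ for $0\le i\le K$. Start from the nonclassical shock $(u_0,-\beta u_0)$. At times $t_1<\dots<t_K$, let the classical shock $(u_i,u_{i-1})$ hit the nonclassical one from the left. Since $q<\beta/\alpha$, the outcome is the nonclassical shock $(u_i,-\beta u_i)$ followed by a classical shock.

Choose each $t_{i+1}$, and finally $T$, so close to the previous time that the outgoing shocks do not meet. The incoming shocks can be prolonged back to $t=0$ by (2.3). This defines $u^I$.

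Obtain $u^{II}$ by displacing the initial nonclassical shock slightly, so that the zone $-\beta u_0$ has a small offset $z$. The initial $L^1$ distance is $|z|$. By (2.5), each collision multiplies the offset to the right of the nonclassical shock by
$$
\Gamma=\frac{q(1+\beta q)(1+\alpha q)}{(q+\beta)(q+\alpha)}=1+\frac{\alpha\beta(q^3-1)}{(q+\beta)(q+\alpha)}>1.
$$
The distance at time $T$ is at least $\Gamma^K|z|$, and $K$ is arbitrary. ∎

## 3. An Amplifying Pattern of Waves

In this section and the next one we fix
$$
\beta=0.95,\qquad \Lambda=\beta^{-2}.
$$
Let $0<\eta,\delta<h$ be small parameters, to be chosen in the order $h,\delta,\eta$, and set $\ell=1+h$.

Let $H$ be the odd increasing function such that $H(\Lambda u)=\Lambda H(u)$, equal to the identity outside the intervals $\pm\Lambda^j[1-2h,1+2h]$, $j\in\mathbb Z$, and continuous and piecewise affine on $[1-2h,1+2h]$ with the interior nodes
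$$
H(1-\eta)=1-h,\qquad H(1)=1,\qquad H(\ell)=1+\delta .
$$
Define
$$
\varphi(u)=-H^{-1}\big(\beta H(u)\big). \tag{3.1}
$$
For small $h$ this is an odd kinetic function with a Lipschitz inverse, and
$$
\varphi\circ\varphi(u)=\beta^2u,\qquad \varphi(\Lambda u)=\Lambda\varphi(u),\qquad |\varphi(u)+\beta u|\le 2h|u|. \tag{3.2}
$$

We will use the negative states
$$
\begin{aligned}
m_0&=-0.99\,\beta, & m_1&=\varphi(1)=-\beta,\\
m_2&=\varphi(\ell)=-\beta(1+\delta), & m_*&=\varphi(1-\eta)=-\beta(1-h),
\end{aligned}
$$
and the positive states $n_i=\varphi(m_i)$, namely
$$
n_0=0.99\,\beta^2,\qquad n_1=\beta^2,\qquad n_2=\beta^2\ell .
$$
Note that $\varphi(n_i)=\beta^2m_i$. Note also that $m_1-m_2$ is of order $\delta$, while $n_2-n_1$ does not depend on $\delta$.

Write $g(u)=\sigma(u,\varphi(u))$ for the nonclassical speed. All states in this section satisfy $0.8\le|u|\le1.2$. For small $h$ this has the following consequences.

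**(i)** Ordinary waves have speed at least $1.92$, and nonclassical shocks have speed less than $1.44$.

**(ii)** $g(u)>g(m_i)>g(n_j)$ for all $i,j\in\{0,1,2\}$ and $u\in[1-\eta,\ell]$.

**(iii)** When an ordinary shock $(a,b)$ hits the nonclassical shock $(b,\varphi(b))$, the outcome is the nonclassical shock $(a,\varphi(a))$ followed by the ordinary shock $(\varphi(a),\varphi(b))$.

**Proposition 3.1.** *For each small $h$ one can find $\delta,\eta$, constants $R>\Lambda^2$, $z_*>0$ and $\gamma$, and regular solutions $U^z$ defined for $t\ge1$ and $|z|\le z_*$, with uniformly bounded total variation and the following properties. Offsets are taken with respect to $U^0$.*

*(a) At $t=1$ the states of $U^z$ are, from left to right,*
$$
\Lambda,\quad \ell,\quad 1-\eta,\quad 1,\quad m_1,\quad m_0,\quad n_0,\quad \beta^2m_0,\quad \Lambda m_0 .
$$
*The waves $(1-\eta,1)$ and $(\beta^2m_0,\Lambda m_0)$ are fans centered on $t=0$, and the others are admissible shocks. The zone $m_1$ has offset $z$. The six waves not adjacent to this zone, called the outer waves, do not depend on $z$ and can be prolonged to $0<t\le1$ without meeting.*

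*(b) For $t\ge R/\Lambda^2$ the solution $U^z$ consists of two shocks separating the states $\Lambda,\Lambda m_1,\Lambda m_0$, whose offsets are $0,\gamma z,0$.*

*(c) In $U^0$, the width of the zone $\Lambda m_1$ at $t=R/\Lambda^2$ is $R$ times the width of the zone $m_1$ at $t=1$.*

*(d) $|\gamma|\ge\Lambda R$.*

**Proof.**

**Step 1: The limiting diagram.** We first draw the fronts for $\delta=\eta=0$. In this diagram the waves $(\ell,1-\eta)$ and $(1-\eta,1)$ are replaced by the shock $(\ell,1)$. The front $(m_2,m_1)$ has zero strength and speed $3\beta^2$, and we keep the rule $\varphi(m_2)=n_2$.

There are three nonclassical shocks $A,B,D$, whose left-hand states are initially $1,m_0,n_0$. They take part in the following collisions.

| Point | Incoming fronts | Outgoing ordinary front |
|---|---|---|
| $E_1$ | $(m_1,m_0)$ and $B$ | $(n_1,n_0)$ |
| $E_2$ | $(n_1,n_0)$ and $D$ | $(\beta^2m_1,\beta^2m_0)$ |
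| $E_3$ | $(\ell,1)$ and $A$ | $(m_2,m_1)$ |
| $E_4$ | $(m_2,m_1)$ and $B$ | $(n_2,n_1)$ |
| $E_5$ | $(n_2,n_1)$ and $D$ | $(\beta^2m_2,\beta^2m_1)$ |
| $E_6$ | $A$ and $B$ | $(\ell,n_2)$ |
| $E_7$ | $(\ell,n_2)$ and $D$ | $(m_2,\beta^2m_2)$ |
| $E_8$ | $(\Lambda,\ell)$ and $D$ | $(\Lambda m_1,m_2)$ |

At $E_6$ the shocks $A$ and $B$ disappear. The other collisions follow (iii).

To realize this diagram, choose $E_6$ and draw $A$ and $B$ backward from it. Choose $E_4$ on $B$ and draw $(m_2,m_1)$ backward; by (i) it meets $A$ at a point $E_3$. Draw $(n_2,n_1)$ forward from $E_4$, and let $E_5$ be its position at the time of $E_6$. Draw $D$ through $E_5$. The front $(\ell,n_2)$ issuing from $E_6$ meets $D$ at a point $E_7$, and we choose $E_8$ later on $D$.

Next, choose $E_2$ on $D$ at a time earlier than that of $E_3$. Drawn backward from $E_2$, the front $(n_1,n_0)$ meets $B$ at a point $E_1$. Drawn backward from $E_1$, the front $(m_1,m_0)$ meets $A$. Take this last point as the origin, and rescale so that $E_1$ occurs at $t=2$.

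There is no other intersection on or to the left of $D$. Indeed, by (ii) the shocks $A,B,D$ move apart backward in time. Between two of them there is at most one front at any time. The shocks $(\Lambda,\ell)$ and $(\ell,1)$ can be prolonged backward by (2.3).

We also allow the front $(m_1,m_0)$ to be displaced by an amount $W$, the other initial fronts being fixed. There is $\rho>0$ such that the diagram persists for $|W|\le\rho$, and under all sufficiently small changes of the speeds and positions.

**Step 2: The region to the right of $D$.** Prolong back to $t=0$ the four fronts issuing from $E_2,E_5,E_7,E_8$. Add the jump $(\beta^2m_0,\Lambda m_0)$ at the initial point of $D$. Let $w$ be the Kruzhkov solution with the resulting piecewise constant, negative data.

By (i), a wave of $w$ which has crossed $D$ never returns to it. The fronts which have not yet crossed $D$ do not meet, by (2.3). So the trace of $w$ on $D$ is the one required by the kinetic relation, and we define the solution to be $w$ to the right of $D$.

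Since $\Lambda m_1<\Lambda m_0$, Lemma 2.3 shows that $w$ is a single shock after some time $T_0\ge2$, which we take later than $E_8$. Only two straight fronts then remain. Let $W'(W)$ be the intercept at $t=0$ of the right one, minus that of the left one. This is a continuous function of $W$. Both $T_0$ and a bound $M$ for $|W'|$ can be taken uniformly for all diagrams close to those of Step 1. We now fix, independently of $\delta$ and $\eta$,
$$
R=\max\big(M/\rho,\ \Lambda^2T_0\big). \tag{3.3}
$$

**Step 3: The interaction near $E_3$.** Let now $\delta,\eta>0$. Place the fan $(1-\eta,1)$, centered on $t=0$, so that its right edge passes through $E_3$. Inside the fan, $A$ is the solution of $x'=g(u(x,t))$. It enters the fan at a time $t_-$ and, since $3u^2-g(u)>1$, leaves it at a time $t_+=t_-+O(\eta)$.

During this passage the state $\varphi(u)$ to the right of $A$ varies from $m_1$ to $m_*$. Its modulus decreases. Hence the straight characteristics issuing from $A$ diverge, and they define a Lipschitz rarefaction wave.

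Place the shock $(\ell,1-\eta)$ so that it reaches $A$ at the time $t_++\eta$. From then on the state to the right of $A$ is $m_2$. It is separated from $m_1$ by a pulse of width $O(\eta)$, which evolves as a Kruzhkov solution and moves away from $A$ by (i). By Lemma 2.3 the pulse reduces to the weak shock $(m_2,m_1)$ within a time $C(\delta)\eta$.

Choose $\eta\le\delta$ so that $C(\delta)\eta\le\delta$. As $\delta\to0$, the fronts $A$ and $(m_2,m_1)$ then converge to those of Step 1. For small $\delta$ and $|W|\le\rho$, we have thus constructed a regular solution $U^0$ for $t\ge1$.

Define $U^z$ by giving the zone $m_1$ the offset $z$ at $t=1$, that is, by displacing its two boundaries according to (2.4). For $|z|\le z_*(\delta,\eta)$ the same interactions take place.

We compute the offset of the zone $m_2$. Dilations about the center of the fan map trajectories of $A$ to trajectories of $A$. The passage through the fan therefore multiplies the displacement of $A$ by
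$$
\frac{\big(3(1-\eta)^2-g(1-\eta)\big)\,t_+}{\big(3-g(1)\big)\,t_-}\ \longrightarrow\ \frac{(1-m_*)(2+m_*)}{(1-m_1)(2+m_1)}\qquad(\eta\to0).
$$
Convert this into an offset by (2.4), and apply (2.5) to the collision with $(\ell,1-\eta)$. The zone $m_2$ then has offset $\mu z$, where, as $\delta\to0$,
$$
\mu\to\frac{Q(m_1)}{Q(m_*)},\qquad Q(m)=\frac{(\ell-m)(1+\ell+m)}{(1-m)(2+m)}=1+\frac{\ell^2+\ell-2}{2-m-m^2}. \tag{3.4}
$$
The function $Q$ is one-to-one on $(-1,-1/2)$. Consequently *$\mu-1$ remains bounded away from zero.* The offset thus changes by an amount of order $z$ across a shock whose strength is of order $\delta$.

**Step 4: The gain.** We follow the offsets through the diagram by means of (2.5). They are linear in $z$, with coefficients independent of $W$. The constants below depend on $h$ but not on $\delta$.

The zones $n_1$ and $\beta^2m_1$, created at $E_1$ and $E_2$, have offsets $O(z)$.

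At $E_4$ the incoming zones $m_2,m_1,n_1$ have offsets $\mu z,z,O(z)$. Since (2.5) reproduces constants, the zone $n_2$ has the offset
$$
\chi=\frac{P_{m_1n_1}(n_2)}{P_{m_1n_1}(m_2)}\,(\mu-1)\,z+O(z).
$$
The numerator is a non-zero constant, and the denominator is of exact order $\delta$. By (3.4), $|\chi|$ is of exact order $|z|/\delta$.

At $E_5$ the coefficient of $\chi$ contains the factor $\beta^2m_2-\beta^2m_1=O(\delta)$. So the zone $r:=\beta^2m_2$ has offset $O(z)$.

At $E_7$ the incoming zones $\ell,n_2,r$ have offsets $0,\chi,O(z)$. The new zone $m_2$ has the offset
$$
\frac{P_{\ell r}(m_2)}{P_{\ell r}(n_2)}\,\chi+O(z).
$$
This coefficient is bounded away from zero, since $m_2$ is close to $-\beta$ while the roots of $P_{\ell r}$ are close to $1$, $-\beta^3$ and $\beta^3-1$.

At $E_8$ the last offset is multiplied by $P_{\Lambda\ell}(\Lambda m_1)/P_{\Lambda\ell}(m_2)$, which is also bounded away from zero.

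The zone $\Lambda m_1$ therefore has the offset $\gamma z$, with $|\gamma|\ge c/\delta$ for small $\delta$. The two extreme zones keep the offset zero. Since $R/\Lambda^2\ge T_0$, this proves (b). As $R$ was fixed in (3.3), we obtain (d) by taking $\delta$ small.

**Step 5: Matching the widths.** By (3.3), the map $W\mapsto W'(W)/R$ sends $[-\rho,\rho]$ into itself. Let $W$ be a fixed point, and set $\Delta=\sigma(m_1,m_0)-g(1)$. The two widths in (c) are $W+\Delta$ and $W'+R\Delta=R(W+\Delta)$. This proves (c), and (a) holds by construction. ∎

## 4. Non-Uniqueness for the Cubic Conservation Law

**Theorem 4.1.** *For each small $h>0$ there is an odd kinetic function satisfying (3.2) with the following property. For every $\varepsilon>0$ there exist data $u_0$, constant on two half-lines, and a one-parameter family of regular solutions $u^z$ of (2.1), defined for all $t>0$, such that*
$$
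\|u^z(t)\|_{L^\infty}+TV\big(u^z(t)\big)\le\varepsilon,\qquad \lim_{t\to0}\|u^z(t)-u_0\|_{L^1}=0. \tag{4.1}
$$
*Any two of these solutions differ along a sequence of times tending to zero, and for all $t\ge1$.*

**Proof.** Use the notation of Proposition 3.1, set $\theta=\Lambda^2/R<1$, and fix a large integer $j_0$. Given $|z|\le z_*$, define
$$
z_j=(\Lambda R/\gamma)^{j-j_0}z,\qquad j\ge j_0. \tag{4.2}
$$
By (d) we have $|z_j|\le z_*$. By (3.2), the functions
$$
U_j(x,t)=\Lambda^{-j}\,U^{z_j}\big(R^j(x-c_j),\,\theta^{-j}t\big),\qquad t\ge\theta^j,
$$
are regular solutions. This rescaling multiplies offsets by $(\Lambda R)^{-j}$.

At the time $\theta^j$, the solution $U_{j+1}$ consists of the states $\Lambda^{-j},\Lambda^{-j}m_1,\Lambda^{-j}m_0$, by (b). These are the three states lying between the outer waves of $U_j$. For $z=0$ the middle zones have the same width, by (c). We choose $c_j-c_{j+1}=O(R^{-j})$ so that they coincide, and we normalize so that $c_j\to0$. The middle zones then coincide for every $z$, since by (4.2) their offsets are equal:
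$$
(\Lambda R)^{-j-1}\gamma z_{j+1}=(\Lambda R)^{-j}z_j .
$$

Set $u^z=U_{j_0}$ for $t\ge\theta^{j_0}$. For $j>j_0$ and $\theta^j\le t\le\theta^{j-1}$, let $u^z$ consist of $U_j$, surrounded by the outer waves of $U_{j-1},\dots,U_{j_0}$ prolonged backward in time.

We must check that, for $t\le\theta^j$, the waves of the stages $i>j$ lie between the left and right outer waves of $U_j$. This is true at $t=\theta^j$. Their left boundary is an admissible jump with left-hand state $\Lambda^{-j}$, which by (2.3) is slower than the edge of the neighboring fan. Their right boundary is an ordinary wave of $U_{j+1}$. Its speed is at least $1.92\,\Lambda^{-2j-2}>\Lambda^{-2j}$, which exceeds the speed of the neighboring shock $B$. So both gaps widen backward in time.

Thus $u^z$ is a regular solution for $t>0$. Its amplitude and total variation are at most $C\sum_{j\ge j_0}\Lambda^{-j}$, which is less than $\varepsilon$ for large $j_0$.

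The outer waves do not depend on $z$. Their traces at $t=0$ define a step function $u_0$ whose jumps accumulate only at $x=0$. For $t\le\theta^j$, all waves other than the outer waves of $U_{j_0},\dots,U_j$ lie within a distance $O(R^{-j})$ of the origin. This gives (4.1).

Finally, different values of $z$ give different offsets at each time $\theta^j$, and for all $t\ge\theta^{j_0-1}$. ∎

Restarting these solutions at a small time $\tau$ yields a statement about solutions with finitely many shocks.

**Corollary 4.2.** *For the kinetic function of Theorem 4.1 and every $\varepsilon>0$, there is no function $\omega$ with $\omega(0+)=0$ such that*
$$
\|u^{II}(1)-u^I(1)\|_{L^1}\le\omega\big(\|u^{II}(0)-u^I(0)\|_{L^1}\big)
$$
*for all regular solutions having finitely many shocks on $t\ge0$, and amplitude and total variation at most $\varepsilon$. No semigroup which is defined on the data of small variation and is continuous in $L^1$ has all these solutions among its trajectories.*

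**Proof.** Take $u^I(t)=u^0(\tau+t)$ and $u^{II}(t)=u^z(\tau+t)$ with $z\ne0$. As $\tau\to0$, both initial values converge to $u_0$, while the values at $t=1$ converge to $u^0(1)\neq u^z(1)$. ∎

## 5. Non-Uniqueness for a Strictly Hyperbolic System

In Section 3 a weak shock was strengthened by a steep part of $\varphi$. In a system, waves of another family can produce the same effect by moving the inflection point. Consider
$$
\partial_t k=0,\qquad \partial_t\big(u-(u-k)^3\big)+\partial_x u=0 \tag{5.1}
$$
near $(k,u)=(0,0)$. The characteristic speeds are $0$ and $\big(1-3(u-k)^2\big)^{-1}$. The first field is linearly degenerate, and its contact discontinuities preserve $u$. The second field is genuinely nonlinear except on the line $u=k$. The function
$$
\tfrac12(k^2+u^2)-\int_0^u3v\,(v-k)^2\,dv
$$
is an entropy with flux $u^2/2$, and it is strictly convex in the conserved variables near the origin.

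Fix any $\beta\in(1/2,1)$ and set $\alpha=1-\beta$. A shock of the second family is admissible if $(u_--k,\,u_+-k)$ is admissible in the sense of Definition 2.1 for the linear kinetic function. The kinetic relation thus reads
$$
u_+-k=-\beta\,(u_--k). \tag{5.2}
$$
A solution is regular if $u$ satisfies the conditions of Definition 2.1 with this notion of admissibility.

**Theorem 5.1.** *For every $\beta\in(1/2,1)$ and $\varepsilon>0$ there exist data $(k,u_0)$, with $u_0$ monotone, for which (5.1)–(5.2) has a one-parameter family of distinct regular solutions defined for all $t>0$. Their amplitude and total variation are at most $\varepsilon$ at all times.*

In the variables $\tau=x$ and $y=x-t$, the system becomes
$$
\partial_\tau u+\partial_y\big(u-k(\tau)\big)^3=0. \tag{5.3}
$$
For small solutions, this change of variables preserves the left and right sides of each shock. We regard $\tau$ as time and take $k$ piecewise constant. At each jump of $k$ the profile of $u$ is unchanged, and its discontinuities are resolved again by the Riemann solver. Two solutions with the same $k$ have constant offsets, and (2.4) remains valid.

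**Lemma 5.2.** *There exist $\delta,T,z_*>0$, a number $\gamma$ with $|\gamma|\ge16$, a step function $k:[0,T]\to(-1,1)$, and regular solutions $U^z$ of (5.3), $|z|\le z_*$, with the following properties.*

*(a) At $\tau=0$ the solution $U^z$ consists of the states $2,1,-\delta,0$, with offsets $0,0,z,0$.*

*(b) At $\tau=T$ it consists of the states $2,-2\delta,0$, with offsets $0,\gamma z,0$, separated by two diverging shocks.*

*(c) For $z=0$, the final width of the zone $-2\delta$ is $8$ times the initial width of the zone $-\delta$.*

*(d) $U^z$ is non-increasing in $y$, apart from upward jumps along two curves.*

**Proof.**

**Step 1: Strengthening a weak shock.** Choose an integer $J$ with $(1+\beta)^{1/J}<(1+\beta)/(1+\alpha)$. Then choose $q$ slightly larger than $(1+\beta)^{1/J}$, so that $\omega=q^J/(1+\beta)$ satisfies
$$
q<\frac{1+\beta}{1+\alpha},\qquad 0<\omega-1<\alpha\,(q-\omega). \tag{5.4}
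$$
Fix $K$ with $q^K\ge17$, and then take $\delta$ so that $\delta q^K$ is small. Set
$$
n_i=-\delta+\delta q^i,\qquad k_i=-\delta+\frac{\delta q^i}{1+\beta}.
$$
Start at $\tau=0$ from the jump $(-\delta,0)=(-\delta,n_0)$, and let $k$ take the values $k_1,\dots,k_K$ on consecutive intervals.

When $k=k_i$, the nonclassical state associated with $-\delta$ is $n_i$. The companion state is $-\delta+\delta q^i(1+\alpha)/(1+\beta)$, which is less than $n_{i-1}$ by (5.4). So the jump $(-\delta,n_{i-1})$ splits into the nonclassical shock $(-\delta,n_i)$ and the classical shock $(n_i,n_{i-1})$.

Consider an older wave $(n_{j+1},n_j)$.

- If $j>i-J$, both states exceed $k_i$, and it is a classical shock.
- If $j=i-J$, it is still a classical shock, by the last inequality in (5.4).
- If $j<i-J$, both states are below $k_i$, and it is a non-increasing rarefaction wave.

We choose each interval so short that none of these waves meet. During the last interval, the solution consists of the nonclassical shock $(-\delta,n_K)$, a zone $n_K$ of positive width, and a non-increasing profile ending at $0$.

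**Step 2: The strong shock.** Since $\delta q^K$ is small, the jump $(2,-\delta)$ is a classical shock for $k=0,k_1,\dots,k_K$, and it is faster than all the waves of Step 1. Place it so that it overtakes $(-\delta,n_K)$ during the last interval. The outcome is the classical shock $(2,n_K)$. End that interval, at a time $\tau_1$, before the zone $n_K$ has disappeared.

For $\tau<0$ take $k=0$, and prolong the classical shocks $(2,-\delta)$ and $(-\delta,0)$ backward. Let the first one result from the merging of the classical shocks $(2,1)$ and $(1,-\delta)$ at $\tau=-1$.

**Step 3: Return to three states.** For $\tau>\tau_1$ take
$$
k=k^*:=\frac{2(\beta-\delta)}{1+\beta}.
$$
The nonclassical state associated with $2$ is now $-2\delta$. The companion state is close to $2(\beta-\alpha)/(1+\beta)$, so it exceeds $n_K$. The jump $(2,n_K)$ therefore splits into the nonclassical shock $(2,-2\delta)$ and the faster classical shock $(-2\delta,n_K)$.

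To the right of the nonclassical shock, all values lie in $[-2\delta,n_K]$, where the flux is strictly concave. We use the Kruzhkov solution there. Its only shock can only accelerate, so it never returns to the nonclassical one. By Lemma 2.3, this Kruzhkov solution reduces in finite time to the shock $(-2\delta,0)$.

The width of the zone $-\delta$ tends to infinity as $\tau\to-\infty$, and the width of the zone $-2\delta$ does so as $\tau\to+\infty$. So we can choose a large negative initial time and a large final time for which (c) holds. A translation in $\tau$ gives the interval $[0,T]$. Property (d) holds because the only upward jumps are those with left-hand states $-\delta$ and $-2\delta$.

**Step 4: The gain.** Give the zone $-\delta$ a small offset $z$. By (2.4), the shock $(-\delta,0)$ is displaced by $z/\delta$. All the waves of Step 1 are translated by the same amount, so the zone $n_K$ has the offset
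$$
-n_Kz/\delta=-(q^K-1)\,z.
$$
For small $z$, the collisions of Step 2 occur within the same intervals of constancy of $k$. The shocks $(2,n_K)$ and $(2,-2\delta)$ have the same displacement, since the second starts where the first ends, at the fixed time $\tau_1$. By (2.4), the zone $-2\delta$ has the offset $\gamma z$ with
$$
\gamma=-(q^K-1)\,\frac{2+2\delta}{2-n_K}.
$$
Hence $|\gamma|\ge16$. The time needed in Lemma 2.3 is uniform for small $z$, so (b) holds as well. ∎

**Proof of Theorem 5.1.** For $j\ge j_0$ set $z_j=(16/\gamma)^{j-j_0}z$, so that $|z_j|\le z_*$. Rescale $(k,U^{z_j})$ by multiplying $k$, $u$ and $\tau$ by $2^{-j}$, and $y$ by $8^{-j}$. Offsets are then multiplied by $16^{-j}$. Place this $j$-th cycle on the interval $2^{-j}T\le\tau\le2^{-j+1}T$.

By (a)–(c), the cycles can be translated in $y$, independently of $z$, so that the two final fronts of cycle $j+1$ are the two rightmost initial fronts of cycle $j$. These translations converge, and we arrange that the cycles accumulate at the origin. After cycle $j_0$ we keep $k$ constant, and the two remaining shocks continue to diverge. For $\tau<0$ we set $k=0$.

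It remains to prolong backward, to all earlier $\tau$, the incoming shock $(2^{-j+1},2^{-j})$ of each cycle. There $k<2^{-j}$, so this shock remains classical. By (2.3) it does not meet the next front on its right. These shocks do not depend on $z$.

We have obtained solutions of (5.3) in the whole plane. For large $j_0$ all their wave speeds lie in $[0,1/2]$. We restrict them to the half-plane $t\ge0$, that is, $y\le\tau$.

On the line $t=0$ we have $u=0$ for $x>0$. For $x<0$, the function $u$ is a non-increasing step function determined by the incoming shocks. So the data do not depend on $z$. The solutions are distinct, since their final offsets are. Only finitely many shocks meet any half-plane $t\ge t_0>0$, so the solutions are regular.

Clearly $TV(k)\le C2^{-j_0}$. A line of constant $t$ crosses each wave at most once. By (d), $u$ is non-increasing along it, except for at most two upward jumps of size $O(2^{-j})$ in cycle $j$. Hence $TV(u(t))\le C2^{-j_0}$, and we conclude by taking $j_0$ large. ∎

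A simpler use of the same mechanism shows that the total variation cannot be estimated a priori.

**Theorem 5.3.** *For every $\beta\in(1/2,1)$ and $C>0$ there is a regular solution of (5.1)–(5.2) on some interval $[0,T]$, with finitely many shocks and contact discontinuities, whose data have amplitude and total variation less than $1/C$, while $TV(u(T))>C$.*

**Proof.** In (5.3), start from the nonclassical shock $(1,-\beta)$, with $k=0$ for $\tau<0$. Fix $c>0$ with $c+\alpha(1+c)<\beta$, and set $m=-\beta-(1+\beta)c$.

When $k$ switches to $-c$, the shock splits into the nonclassical shock $(1,m)$ and the classical shock $(m,-\beta)$. When $k$ returns to $0$, the jump $(1,m)$ splits into the nonclassical shock $(1,-\beta)$ and the fan $(-\beta,m)$. Waves emitted earlier keep their type, because their states lie below both values of $k$.

Repeat this $N$ times, on intervals so short that no waves meet. On some open interval $I$ of later times $\tau$, the variation is then at least $2Nc$.

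Place $M$ copies of this solution periodically in $y$, far apart, and join them by Lipschitz ramps from $-\beta$ to $1$. Take the ramps so gentle that they remain Lipschitz from $\tau=-2$ to the end of $I$. Now multiply $k$ and $u$ by $\varepsilon$ and $y$ by $\varepsilon^2$, and take $M=\lfloor 1/(\varepsilon\sqrt N)\rfloor$.

For fixed $N$, the waves occupy a $y$-interval of length $O(\varepsilon)$. A line of constant $t$ therefore crosses all of them at $\tau=t+O(\varepsilon)$. At $t=-1$ the total variation of $(k,u)$ is $O(N^{-1/2}+N\varepsilon)$. At the midpoint $t$ of $I$, the total variation of $u$ is at least $2NcM\varepsilon\ge c\sqrt N$ for small $\varepsilon$. Take $N$ large, then $\varepsilon$ small, and translate the time. ∎
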